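\documentclass[aps,pra,onecolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Exact conditions for the cutoff-independence of the Casimir force within an inhomogeneous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the zero-point energy of a thin perfect mirror in a non-dispersive inhomogeneous medium. The resulting pressure on a plane piston is known to be cutoff-independent at first order in the inhomogeneity. We treat the problem without perturbation theory, for closed mirrors of any smooth shape and tensors $\epsilon$ and $\mu$ that vary in three dimensions. The energy needed to insert the mirror has only one possible divergence, which is cubic in the cutoff frequency, and we calculate its coefficient. Forces and torques on all such mirrors are cutoff-independent if and only if the medium is not birefringent. For a stratified isotropic medium we give an exact convergent formula for the pressure. A piston that touches conducting side walls feels an additional force at its rim, which is cutoff-independent if and only if the refractive index is constant.
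\end{abstract}

\maketitle

\section{Introduction}

The force between two mirrors in vacuum~\cite{casimir} is extracted from a divergent sum over modes, but it does not depend on how that sum is cut off. It has been disputed whether the same holds in a medium whose properties vary continuously, where the local stress diverges even after the usual subtraction~\cite{philbin,simpson}. Horsley and Simpson~\cite{horsley} summed the modes of a piston in such a medium, to first order in a sinusoidal permittivity, and reported a divergent pressure. Bao and Luo~\cite{comment} found a normalization error in that calculation, and Bao, Luo and He~\cite{bao1} found the first-order pressure to be finite for general smooth profiles. Both papers stress that a divergence might return at higher order. Later non-perturbative treatments~\cite{bao2,li} obtain finite forces by subtracting the interaction of each surface with the surrounding medium, which leaves that question open.

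Here we answer it to all orders, and for a much larger class of media and mirrors. An isotropic inhomogeneity, however strong, never makes the force on a smooth closed mirror diverge. Cutoff-dependence does arise from birefringence, and from contact between the piston and the side walls. In both cases we find every divergent term and the exact condition for the force to be finite.

\section{The Casimir piston with a general cutoff\label{sec:cutoff}}

We set $\hbar=c=\epsilon_0=\mu_0=1$. The chamber is either a bounded region with a smooth conducting wall, or a box that is periodic in $y$ and $z$ and has conducting or periodic ends at $x=0,L$. Conducting side walls are postponed to section~\ref{sec:rim}. The medium is described by real, symmetric, positive matrices $\epsilon(\bm x)$ and $\mu(\bm x)$, smooth in position and independent of frequency.

The mirror is a smooth, closed, two-sided surface $\Sigma$ inside the chamber, on which the tangential electric field vanishes. An example is the plane $x=a$ in the periodic box. More generally, $a$ labels any smooth family of mirrors, and all estimates are locally uniform in $a$. As in~\cite{horsley}, the medium is held fixed when the mirror moves.

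Let $\delta\sum$ denote a sum over the positive eigenfrequencies with the mirror present, minus the same sum without it. The second sum does not depend on $a$, so the regularized energy and force are
\begin{equation}
U_f=\frac12\,\delta\sum\omega f(\xi\omega),\qquad F=-\partial_aU_f .
\end{equation}
We allow any cutoff of the form
\begin{equation}
f(u)=\int_0^\infty e^{-su^2}d\sigma(s),\qquad \int d\sigma=1,\qquad \int\left(s^{-2}+|\ln s|\right)d|\sigma|<\infty ,\label{class}
\end{equation}
where $\sigma$ is a signed measure. This includes $e^{-u^2}$ and $(1+u^2)^{-p}$ with $p>2$. It also includes the cutoff $e^{-u}$ of~\cite{horsley}, for which $d\sigma=(4\pi s^3)^{-1/2}e^{-1/4s}ds$. We call a quantity cutoff-independent if it has the same finite limit as $\xi\to0$ for all such $f$.

As is well known (see e.g.~\cite{vassilevich,visser}), the divergences are controlled by the heat trace $K(t)=\delta\sum e^{-t\omega^2}$. Since $\omega=\pi^{-1/2}\int_0^\infty\omega^2e^{-t\omega^2}t^{-1/2}dt$,
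\begin{equation}
U_f=-\frac{1}{2\sqrt\pi}\int d\sigma(s)\int_0^\infty K'(t+s\xi^2)\frac{dt}{\sqrt t}.\label{transform}
\end{equation}
In every case below we shall find
\begin{equation}
K(t)=\frac Bt+\frac{C}{\sqrt t}+K_0+\tilde C\sqrt t+O(t),\qquad t\to0.\label{heat}
\end{equation}
Appendix~\ref{app:estimates} shows that this may be differentiated in $t$ and $a$, and that $K'$ and $\partial_aK'$ are $O(1/t)$ at large $t$. Therefore
\[
-K'(t)=Bt^{-2}+\tfrac12Ct^{-3/2}-\tfrac12\tilde Ct^{-1/2}e^{-t}+r(t),
\]
where $r$ and $\partial_ar$ are bounded by a multiple of $1/(1+t)$. By dominated convergence, the contribution of $r$ to (\ref{transform}) has a limit that does not depend on $\sigma$. Integrating the other three terms gives
\begin{equation}
U_f=\frac{BI_2}{\xi^3}+\frac{CI_1}{\sqrt\pi\,\xi^2}+\frac{\tilde C}{2\sqrt\pi}\left(\ln\xi+\frac12\int\ln s\,d\sigma\right)+U+o(1),\label{master}
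\end{equation}
where $I_j=\int_0^\infty u^jf(u)du$ and $U$ is independent of $f$. The force is obtained by differentiating (\ref{master}) term by term. Note that $K_0$ produces no divergence. When $C=\tilde C=0$, an integration by parts gives
\begin{equation}
U=-\frac1{4\sqrt\pi}\int_0^\infty\left[K(t)-\frac Bt-K_0\right]\frac{dt}{t^{3/2}}.\label{finite}
\end{equation}

As an illustration, take the empty piston with area $A\to\infty$. A cavity of length $l$ contributes to $K/A$ the amount
\[
\frac1{4\pi t}\sum_{m\in\mathbb Z}e^{-tm^2\pi^2/l^2}=\frac{l}{4(\pi t)^{3/2}}\sum_{j\in\mathbb Z}e^{-j^2l^2/t}.
\]
We add the contributions of $l=a$ and $l=L-a$, and subtract that of $l=L$. The $j=0$ terms cancel, so all the coefficients in (\ref{heat}) vanish. Equation (\ref{finite}) then gives the familiar $U/A=-(\pi^2/720)[a^{-3}+(L-a)^{-3}-L^{-3}]$.

\section{The mirror in an inhomogeneous medium\label{sec:general}}

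For a smooth conducting shell in vacuum, the quadratic and logarithmic divergences cancel between the two faces, and the area term vanishes~\cite{balian,bgh}. We shall see that the first property survives in any medium, while the second does not.

\subsection{Cancellation between the two faces}

The squared frequencies are the positive eigenvalues of $M=\epsilon^{-1}\nabla\times\mu^{-1}\nabla\times$, which is self-adjoint for the norm $\int\bm E^*\cdot\epsilon\bm E$. Following the vacuum treatment of~\cite{bgh}, we add longitudinal modes to make the problem elliptic:
\begin{equation}
\mathcal H\bm E=M\bm E-\nabla(\nabla\cdot\epsilon\bm E),\qquad \mathcal S\phi=-\nabla\cdot\epsilon\nabla\phi .
\end{equation}
On each conducting face, with normal $\bm\nu$, we impose $\bm\nu\times\bm E=0$, $\nabla\cdot\epsilon\bm E=0$ and $\phi=0$. If $\mathcal H\bm E=z\bm E$ with $z>0$, then $\phi=\nabla\cdot\epsilon\bm E$ obeys $\mathcal S\phi=z\phi$, and $\bm E+\nabla\phi/z$ solves the Maxwell problem. Conversely, Maxwell modes and the gradients of eigenfunctions of $\mathcal S$ are mutually orthogonal eigenfields of $\mathcal H$. Hence
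\begin{equation}
K(t)=\delta\Tr e^{-t\mathcal H}-\delta\Tr e^{-t\mathcal S}+\text{const},\label{split}
\end{equation}
where the constant accounts for finitely many zero modes.

In general $\mathcal H$ is not of Laplace type, so we use the theorem of Seeley and Greiner~\cite{seeley}. It applies to a second-order system with positive principal symbol and differential boundary conditions, under the following hypothesis. When the coefficients are frozen at a boundary point, the half-space problem must have no nonzero decaying solution with tangential wave-vector $\bm k$ and eigenvalue $z\notin(0,\infty)$, for $(\bm k,z)\ne0$. The conclusion is that, for smooth $\varphi$,
\begin{equation}
\Tr\left(\varphi e^{-t\mathcal H}\right)\sim\sum_{j\ge0}t^{(j-3)/2}\int_{\rm volume}\varphi\,v_j+\sum_{j\ge0}t^{(j-2)/2}\int_{\rm boundary}h_j ,\label{seeley}
\end{equation}
uniformly over compact smooth families of problems. The densities $v_j$ and $h_j$ are local. In coordinates that flatten the boundary, $h_j$ is a universal expression, smooth in the leading coefficients and polynomial in all the other data. It is homogeneous of weight $j$, where a derivative has weight one and a coefficient $i$ orders below the leading one has weight $i$.

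To check the hypothesis, integrate by parts in the half-space:
\[
\int(\nabla\times\bm E)^*\cdot\mu^{-1}\nabla\times\bm E+\int|\nabla\cdot\epsilon\bm E|^2=z\int\bm E^*\cdot\epsilon\bm E .
\]
This forces $\bm E=0$ unless $z=0$. If $z=0$ and $\bm k\ne0$, then $\bm E=\nabla\phi$, with $\mathcal S\phi=0$ and $\phi=0$ on the boundary, so again $\bm E=0$. The same identity applied to plane waves shows that the principal symbol is positive. The theorem also applies to the scalar Dirichlet operator $\mathcal S$.

The volume and wall terms of (\ref{seeley}) are the same with and without the mirror, so only the two faces of $\Sigma$ contribute to (\ref{split}). Let $\varphi$ belong to a partition of unity, and choose coordinates in which the corresponding patch of $\Sigma$ is $x=0$. The operators keep their form, with transformed $\epsilon$ and $\mu$, except that the divergence acquires a Jacobian factor $w$. Every term of $h_j$ thus contains exactly $j$ derivatives of $(\varphi,\epsilon,\mu,w)$.

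Now invert all three coordinates through a point of the patch. This exchanges the two sides of the mirror. It preserves the form of the operators and boundary conditions, and replaces $(\varphi,\epsilon,\mu,w)(\bm x)$ by $(\varphi,\epsilon,\mu,w)(-\bm x)$. At that point, the density on one face is therefore $(-1)^j$ times the density on the other. All odd $j$ cancel, and $K$ contains only integer powers of $t$:
\begin{equation}
C=\tilde C=0,\qquad B=\int_\Sigma b\,dA .\label{parity}
\end{equation}
The density $b$ has weight zero. It depends only on the values of $\epsilon$, $\mu$ and $\bm\nu$ at the point, and it is even in $\bm\nu$.

\subsection{The area term}

Take a plane mirror $x=a$ in a medium that depends only on $x$, and fix a transverse wave-vector $\bm k\ne0$. For $\lambda>0$, put $R=(M+\lambda)^{-1}$, and let $\tau$ return the two tangential components of a field at $x=a$. The $2\times2$ matrix $G=\tau R\tau^*$ is the tangential Green function at the mirror.

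Imposing $\tau\bm E=0$ changes the resolvent by $-R\tau^*G^{-1}\tau R$, whose trace is $\partial_\lambda\ln\det G$. The kernel of $M$ consists of gradients $\nabla\phi$, and the mirror imposes on them the single condition $\phi(a)=0$. This accounts for a term $-1/\lambda$ in the trace. At fixed $\bm k$, therefore,
\begin{equation}
\delta\sum\frac1{\omega^2+\lambda}=\partial_\lambda\ln D,\qquad D=\lambda\det G .\label{krein}
\end{equation}

Because $b$ is local, we may evaluate it for a homogeneous medium in a fully periodic box. If the box were infinitely long, we would have
\begin{equation}
G=\int\frac{dq}{2\pi}\left[\left(\lambda\epsilon-\bm p\times\mu^{-1}\bm p\times\right)^{-1}\right]_{\rm tangential},\qquad \bm p=(q,\bm k).\label{green}
\end{equation}
By scaling, $\ln D=h(\lambda/k^2,\theta)$, where $\theta$ is the direction of $\bm k$.

Appendix~\ref{app:area} shows that $h(u,\theta)$ is analytic at $u=0$. It also shows that the matrix inverted in (\ref{green}) has determinant $\lambda$ times a positive homogeneous quartic in $(\bm p,\sqrt\lambda)$. The poles in $q$ therefore lie at a distance of order $\rho=(k^2+\lambda)^{1/2}$ from the real axis. By Poisson summation, the finite length of the box changes $\ln D$ and its $\lambda$-derivatives only by terms exponentially small in $\rho$, for $\lambda\ge1$.

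We differentiate (\ref{krein}) and sum over $\bm k$. The term $\bm k=0$ is $O(\lambda^{-2})$, since the mirror imposes only two constraints on it. As $\lambda\to\infty$, the remaining sum becomes an integral:
\[
\delta\sum\frac1{(\omega^2+\lambda)^2}\simeq-A\int\frac{d^2k}{(2\pi)^2}\frac{h''(\lambda/k^2,\theta)}{k^4}=\frac{A}{8\pi^2\lambda}\int_0^{2\pi}h'(0,\theta)\,d\theta .
\]
Here primes denote $\partial_u$, and we used $h'=k^2\partial_\lambda\ln D\to0$ as $k\to0$. The left-hand side equals $\int_0^\infty te^{-\lambda t}K\,dt\simeq B/\lambda$, so
\begin{equation}
b=\frac1{8\pi^2}\int_0^{2\pi}h'(0,\theta)\,d\theta .\label{b}
\end{equation}
The integrand is given in closed form, for arbitrary tensors, by (\ref{closed}). If $\epsilon$ and $\mu$ are diagonal and $\bm\nu$ lies along the first axis, the result is
\begin{equation}
b=\frac{\epsilon_1\sqrt{\mu_2\mu_3}-\mu_1\sqrt{\epsilon_2\epsilon_3}}{8\pi}
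=\frac{\mu_1\sqrt{\mu_2\mu_3}}{8\pi}\left(r_1-\sqrt{r_2r_3}\right),\qquad r_i=\frac{\epsilon_i}{\mu_i}.\label{diagonal}
\end{equation}

A linear change of coordinates leaves $b\,dA$ unchanged, and can be chosen to diagonalize both tensors at a given point. If $\epsilon$ is a scalar multiple of $\mu$ there, which is the condition for no birefringence, then any plane can be made a coordinate plane. Thus $b=0$ for every normal.

Otherwise the $r_i$ are not all equal. By (\ref{diagonal}), $b>0$ for the axis with the largest ratio and $b<0$ for the axis with the smallest. A sufficiently small and flat spheroid at that point has $B$ of the same sign as $b$ along its short axis. Rotating it from one orientation to the other changes the sign of $B$, so $\partial_aB\ne0$ at some angle. Combining these facts with (\ref{master}) and (\ref{parity}), we obtain our main result.

\medskip
\noindent\textbf{Result 1.} \emph{For every smooth closed mirror and every cutoff (\ref{class}),}
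\begin{equation}
U_f=\frac{I_2}{\xi^3}\int_\Sigma b\,dA+U+o(1),\label{result1}
\end{equation}
\emph{where $b$ is given by (\ref{b}) and (\ref{closed}), and $U$ is independent of $f$. The expansion may be differentiated with respect to the position and shape of the mirror. In any open region of the chamber the following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{$\epsilon(\bm x)=r(\bm x)\mu(\bm x)$ for a scalar function $r$;}
\item[(ii)] \emph{the energy $U_f$ of every mirror in the region is cutoff-independent;}
\item[(iii)] \emph{the force and torque on every rigid mirror in the region are cutoff-independent.}
\end{enumerate}

Every isotropic medium satisfies (i). By contrast, a non-magnetic uniaxial medium graded along its optic axis $x$ exerts the divergent pressure $-\partial_a(\epsilon_1-\epsilon_2)/(4\pi\xi^3)$ on a plane piston, when $f=e^{-u}$.

Appendix~\ref{app:estimates} shows that (\ref{result1}) requires the medium to be smooth only near the mirror. Elsewhere it need only be bounded and uniformly positive, so the chamber may contain other dielectric bodies with sharp surfaces.

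\section{The stratified Casimir piston\label{sec:stratified}}

We now calculate the finite pressure for scalar $\epsilon(x)$ and $\mu(x)$, with conducting ends and $A\to\infty$ taken first, as in~\cite{horsley,bao1}. The heat trace per unit area is the average, over Bloch phases, of that of a periodic box. The phases do not change the local densities in (\ref{seeley}). Hence $K=K_0+O(t)$ per unit area, and the pressure is cutoff-independent.

Put $n^2=\epsilon\mu$, $\lambda=\zeta^2$ and $\kappa^2=k^2+n^2\zeta^2$. The TE and TM polarizations obey
\begin{equation}
(u'/\mu)'=\kappa^2u/\mu,\qquad (v'/\epsilon)'=\kappa^2v/\epsilon ,\label{ode}
\end{equation}
where primes now denote $d/dx$, and $u=0$, $v'=0$ on a conductor. Let $Y^{L,R}=u'/u$ and $Z^{L,R}=v'/v$, evaluated at $x=a$, for the solutions that satisfy the condition at the left or right end.

The matrix $G^{-1}$ gives the jump in the tangential part of $\mu^{-1}\nabla\times\bm E$ for a prescribed $\tau\bm E$. It is diagonal, with entries $(Y^L-Y^R)/\mu$ and $\lambda\epsilon(1/Z^L-1/Z^R)$. Thus
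\begin{equation}
D=\frac{\mu}{4\epsilon}\mathcal D,\qquad \mathcal D=\frac{4}{(Y^L-Y^R)(1/Z^L-1/Z^R)} ,
\end{equation}
and $\mathcal D$ may replace $D$ in (\ref{krein}).

Define $W_e=\epsilon'/(2\epsilon)$, $W_m=\mu'/(2\mu)$ and $V_{e,m}=W_{e,m}^2-W_{e,m}'$. Then $Y'+Y^2-2W_mY=\kappa^2$, and $Z$ obeys the same equation with $W_e$. There are no turning points, so the WKB series hold as $\rho\to\infty$, uniformly in the direction of $(k,\zeta)$~\cite{olver}. They take the form
\[
Y^{L,R}\sim\gamma_m\pm p_m,\qquad Z^{L,R}\sim\gamma_e\pm p_e ,
\]
where $\gamma$ collects the terms of even degree in $(k,\zeta)$ and $p$ those of odd degree. The odd and even parts of the Riccati equation are $\gamma=W-p'/(2p)$ and $p^2=\kappa^2+2W\gamma-\gamma^2-\gamma'$. With $\eta=\kappa'/(2\kappa)$, they give
\[
\gamma=W-\eta+O(\rho^{-2}),\qquad p^2=\kappa^2+V-\eta^2+\eta'+O(\rho^{-2}).
\]
Since $\mathcal D\sim(p_e^2-\gamma_e^2)/(p_ep_m)$, we find
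\begin{equation}
\ln\mathcal D=d+O(\rho^{-4}),\qquad d=\frac{V_e-V_m-2(W_e-\eta)^2}{2\kappa^2}.\label{d}
\end{equation}

The function $k^2d$ depends on $(k,\lambda)$ only through $\lambda/k^2$, and it vanishes at $k=0$. The change of variable that led to (\ref{b}) therefore gives
\begin{equation}
\int\frac{d^2k}{(2\pi)^2}\,\partial_\lambda d=\frac{\tilde b}{\lambda},\qquad
\tilde b=\frac{W_e^2+W_e'+W_m^2-W_m'}{8\pi}.\label{btilde}
\end{equation}
Now put $\Phi(\lambda)=\int(\ln\mathcal D-d)\,d^2k/(2\pi)^2$, which is $O(1/\lambda)$ by (\ref{d}). Equations (\ref{krein}) and (\ref{btilde}) show that
\[
\partial_\lambda^2\Phi=-\int_0^\infty te^{-\lambda t}\left(K/A-\tilde b\right)dt .
\]
If $K_0/A$ differed from $\tilde b$, then $\Phi$ would contain a term proportional to $\ln\lambda$ at large $\lambda$. Hence $K_0=A\tilde b$, and integrating twice from infinity gives $\Phi=-\int_0^\infty e^{-\lambda t}(K/A-\tilde b)\,dt/t$. Comparison with (\ref{finite}) shows that $U/A=\int_0^\infty\Phi(\zeta^2)\,d\zeta/2\pi$.

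\medskip
\noindent\textbf{Result 2.} \emph{For all smooth positive scalar profiles $\epsilon(x)$ and $\mu(x)$, and every cutoff (\ref{class}), the pressure on the laterally infinite piston converges to $-\partial_aU/A$, where}
\begin{equation}
\frac UA=\frac1{4\pi^2}\int_0^\infty d\zeta\int_0^\infty k\,dk\,\left(\ln\mathcal D-d\right).\label{result2}
\end{equation}
The term $d$ involves no choice of renormalization, since (\ref{result2}) is the limit of the mode sum itself.

For a solvable example, take $\epsilon=n\sech^2(x/x_0)$ and $\mu=n\cosh^2(x/x_0)$ with constant $n$, and let the end walls recede to $\pm\infty$. In units where $x_0=1$, the TM solutions are $e^{\pm Qx}\sech x$ with $Q^2=\kappa^2+1$, so $Z^{L,R}\to-\tanh a\pm Q$. Because $W_m=-W_e$ and $\kappa$ is constant, the Riccati equations and end conditions give $Y=\kappa^2/Z$.

The walls may be removed under the integral. For $\kappa\ge1$ the convergence is exponential. For $\kappa\le1$ we have $|Z|\le Q+1$, and integrating (\ref{ode}) once gives $|Z|\ge\text{const}\times\kappa^2$. We obtain
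\[
\mathcal D=\frac{(\kappa^2+\sech^2a)^2}{\kappa^2(\kappa^2+1)},\qquad d=\frac{2\sech^2a-1}{\kappa^2}.
\]
Using $\int_0^\infty[\kappa^2\ln(1+s^2/\kappa^2)-s^2]\,d\kappa=-\pi s^3/3$ and restoring units,
\begin{equation}
\frac UA=\frac{\hbar c\left[1-2\sech^3(a/x_0)\right]}{12\pi nx_0^3},\qquad
\frac FA=-\frac{\hbar c\,\sech^3(a/x_0)\tanh(a/x_0)}{2\pi nx_0^4}.\label{example}
\end{equation}
The medium alone thus exerts a finite restoring pressure on a single mirror.

\section{The piston with side walls\label{sec:rim}}

Suppose now that the stratified isotropic medium fills a conducting rectangular tube with sides $L_y$, $L_z$ and perimeter $P=2(L_y+L_z)$. This is the chamber of~\cite{horsley} before the limit of large area is taken. The mirror meets the walls, so Result 1 does not apply.

The transverse wave-vectors are $(\pi j/L_y,\pi l/L_z)$. TE modes have $j,l\ge0$, not both zero, and TM modes have $j,l\ge1$. Let $K_E(j,l)$ and $K_M(j,l)$ be the heat traces of the two one-dimensional problems, with the empty-tube values subtracted as before. Counting multiplicities,
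\begin{equation}
4K=\sum_{j,l\in\mathbb Z}(K_E+K_M)+\Big(\sum_{j\in\mathbb Z,\,l=0}+\sum_{l\in\mathbb Z,\,j=0}\Big)(K_E-K_M)+K_M(0,0)-3K_E(0,0).\label{lattice}
\end{equation}
The first sum is the heat trace of a periodic box. By section~\ref{sec:general}, it contains only non-negative integer powers of $t$. The same is true of the last two terms, by the inversion argument in one dimension.

The middle sums are scalar heat traces on cylinders of circumference $2L_y$ and $2L_z$. After writing $u=\sqrt\mu\,\chi$ or $v=\sqrt\epsilon\,\chi$, the operators become $n^{-2}(-\nabla^2+V_{m,e})$. Each has the form $-\Delta-\mathcal E$, where $\Delta$ is the Laplacian of the metric $n^2(dx^2+dy^2)$.

For such an operator in two dimensions, the boundary terms of even weight, per unit length, are~\cite{branson,vassilevich}
\begin{align*}
\chi=0:\quad&-\frac1{\sqrt{4\pi t}}\left[\frac14+\frac t{384}\left(96\mathcal E+12\mathcal R-3\mathcal L^2\right)+O(t^2)\right],\\
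(\partial_\nu+S)\chi=0:\quad&\phantom{-}\frac1{\sqrt{4\pi t}}\left[\frac14+\frac t{384}\left(96\mathcal E+12\mathcal R+15\mathcal L^2+96S\mathcal L+192S^2\right)+O(t^2)\right].
\end{align*}
Here $\partial_\nu$ is the inward normal derivative, $\mathcal R$ is the scalar curvature, and $\mathcal L$ is the boundary curvature, positive for a disc. Terms of odd weight again cancel between the two faces.

With $g=n'/n=W_e+W_m$, our problem has
\[
\mathcal E=-V_{m,e}/n^2,\qquad \mathcal R=-2g'/n^2,\qquad \mathcal L=\mp g/n,\qquad S=\pm W_e/n,
\]
where the upper signs refer to the side $x>a$. On either face, the TE term minus the TM term is
\begin{equation}
\frac1{\sqrt{4\pi t}}\left[-\frac12+\frac{tX}{4n^2}+O(t^2)\right],\qquad X=gW_m-\frac{g'}2-\frac{g^2}8 .
\end{equation}
The total length of the faces in this metric is $2nP$. Equation (\ref{lattice}) therefore gives $B=0$, $C=-nP/(8\sqrt\pi)$ and $\tilde C=PX/(16\sqrt\pi\,n)$. We insert these in (\ref{master}), noting that $X=0$ wherever $n$ is constant.

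\medskip
\noindent\textbf{Result 3.} \emph{In a conducting rectangular tube filled with a smooth stratified isotropic medium, the force on the piston is}
\begin{equation}
F=\frac{PI_1}{8\pi\xi^2}\frac{dn}{da}-\frac{P\ln\xi}{32\pi}\frac{d}{da}\left(\frac Xn\right)+O(1).\label{result3}
\end{equation}
\emph{It is cutoff-independent throughout an open interval of positions if and only if $\epsilon\mu$ is constant on that interval.}

\medskip
In particular, with $\mu=1$ and the exponential cutoff, every non-constant permittivity gives a quadratically divergent force at some position. The divergence is proportional to the perimeter, so it is lost if the pressure is evaluated at infinite area. The limits $A\to\infty$ and $\xi\to0$ do not commute.

\section{Relation to previous calculations}

The preprint of Horsley and Simpson~\cite{horsley} takes $\epsilon=1+\alpha\sin(\pi x/L)$ and $\mu=1$, and finds position-dependent divergences of order $\xi^{-3}$, $\xi^{-1}$ and $\ln\xi$. These can be reconciled with Result 2. The coefficient of $\ln\xi$ becomes independent of $a$ once the two cavities are added. The $\xi^{-3}$ term comes from the normalization of the modes that travel parallel to the mirror, as shown in~\cite{comment}.

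The $\xi^{-1}$ term has a different origin, and provides a check on (\ref{btilde}). The cutoff in~\cite{horsley} is evaluated at the unperturbed frequencies. The quantity computed is then $\frac12\sum(\partial_\alpha\omega)e^{-\xi\omega}=-(2\xi)^{-1}\partial_\alpha\sum e^{-\xi\omega}$, which, unlike $U_f$, is sensitive to $K_0$. Its position-dependent divergence per unit area is
\[
-\frac{1}{2\xi}\,\partial_\alpha\tilde b\,\Big|_{\alpha=0}=\frac{\pi\sin(\pi a/L)}{32L^2\xi}.
\]
This is exactly their $\xi^{-1}$ term, after adding the two cavities and using the digamma identity $\psi(\upsilon)-\psi(-\upsilon)=-1/\upsilon-\pi\cot\pi\upsilon$.

Result 2 rules out the higher-order divergences left open in~\cite{comment,bao1}. Together with Result 1, it justifies discarding the divergent terms of the energy, as proposed by Goto \emph{et al.}~\cite{goto}, for a mirror without a rim in a non-birefringent medium. With birefringence or side walls, that prescription can discard terms that depend on position.

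The subtraction schemes of~\cite{bao2,li} isolate the interaction between separated surfaces. For a thin mirror in our model, the remaining interaction with the medium is also finite, and (\ref{example}) shows that it need not vanish. Jaffe and Scardicchio~\cite{jaffe} introduced such single-plate forces for a scalar field, using a scalar form of (\ref{krein}) and treating P\"oschl--Teller backgrounds. Their force depends on the cutoff in three dimensions.

The bulk divergences of a smooth dielectric~\cite{bordag} are present here too, but they do not depend on the position of the mirror. Edge divergences are likewise present in an empty piston~\cite{hertzberg}, where they exert no force because $n$ is constant.

\section{Conclusions}

We have determined, without a perturbative expansion, when the mode sum gives a cutoff-independent force on a thin perfect mirror in a smooth inhomogeneous medium. For closed mirrors the only obstruction is birefringence. For a piston in a rectangular tube filled with a stratified isotropic medium, the only obstruction is a gradient of the refractive index, which acts at the rim.

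These statements concern non-dispersive media, mirrors of zero thickness, and cutoffs that depend on frequency alone. They do not assert that the local stress is finite, and they do not cover Lifshitz theory with a cutoff on the transverse wave-vector.

\appendix

\section{Integration of the area coefficient\label{app:area}}

Take the normal along $x$ and $\bm k$ along $y$, with $k=1$. Bars denote $(x,y)$ blocks, and in this appendix $\bm p=(q,1)$. Define
\[
\bm u_e=\bar\epsilon^{-1}(\epsilon_{xz},\epsilon_{yz}),\qquad s_e=\frac{\det\epsilon}{\det\bar\epsilon},\qquad e(q)=\frac{\bm p\cdot\bar\epsilon\bm p}{\det\bar\epsilon},
\]
and define $\bm u_m$, $s_m$ and $m(q)$ from $\mu$ in the same way. We also need
\[
\ell(q)=(\bm u_e-\bm u_m)\cdot(1,-q),\qquad c(q)=\frac{(\bar\epsilon\bm p)_x}{\bm p\cdot\bar\epsilon\bm p}.
\]
Parametrize a plane wave by $(\phi,\chi,\psi)$, where
\[
E_z=\psi,\qquad (E_x,E_y)+\bm u_e\psi=\phi\,\bm p+\chi\,\frac{\left(-(\bar\epsilon\bm p)_y,(\bar\epsilon\bm p)_x\right)}{\bm p\cdot\bar\epsilon\bm p}.
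\]
On completing squares, the quadratic form of the matrix inverted in (\ref{green}) becomes
\[
\lambda\,\bm p\cdot\bar\epsilon\bm p\,|\phi|^2+\frac\lambda e|\chi|^2+(m+\lambda s_e)|\psi|^2+\frac{|\chi+\ell\psi|^2}{s_m}.
\]
Its determinant is a positive constant times $\lambda\Gamma$, where
\[
\Gamma=(e+\lambda s_m)(m+\lambda s_e)+\lambda\ell^2 .
\]
When $k$ is restored, $\Gamma$ is the positive quartic used in section~\ref{sec:general}.

The pair $(\phi+c\chi,\psi)$ is related to $(E_y,E_z)$ by a constant matrix of unit determinant, so we may use it to compute $\det G$. Writing $\int$ for $\int dq/2\pi$ and inverting the form,
\[
G_{11}=\int\left\{\frac1{\lambda\,\bm p\cdot\bar\epsilon\bm p}+\frac{c^2e\,[s_m(m+\lambda s_e)+\ell^2]}{\Gamma}\right\},\qquad
G_{12}=-\int\frac{c\ell e}{\Gamma},\qquad G_{22}=\int\frac{e+\lambda s_m}{\Gamma}.
\]
All the integrands are $O(q^{-2})$. Hence $D=\lambda G_{11}G_{22}-\lambda G_{12}^2$ is analytic and positive at $\lambda=0$, and
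\begin{equation}
h'(0,\theta)=\frac{\int c^2(s_m+\ell^2/m)-\left(\int c\ell/m\right)^2\big/\int m^{-1}}{\int(\bm p\cdot\bar\epsilon\bm p)^{-1}}-\frac{\int(s_e+\ell^2/e)\,m^{-2}}{\int m^{-1}} .\label{hprime}
\end{equation}

Let $q_e=\alpha_e+i\beta_e$ and $q_m=\alpha_m+i\beta_m$ be the zeros of $e$ and $m$ in the upper half-plane. Then
\[
\bm p\cdot\bar\epsilon\bm p=\epsilon_{xx}|q-q_e|^2,\qquad e=\frac{|q-q_e|^2}{\epsilon_{xx}\beta_e^2},\qquad m=\frac{|q-q_m|^2}{\mu_{xx}\beta_m^2},\qquad c=\operatorname{Re}\frac1{q-q_e^*}.
\]
For $i=e,m$, let $\langle\cdot\rangle_i$ and $\Var_i$ be the mean and variance for the probability density $\beta_i/(\pi|q-q_i|^2)$, and put $g_i(q)=\ell(q_i^*)/(q-q_i^*)$. We have $c\ell=\operatorname{Re}g_e+\text{const}$ and $\beta_m\ell/|q-q_m|^2=-\operatorname{Im}g_m$. Equation (\ref{hprime}) becomes
\[
h'(0,\theta)=\frac{\epsilon_{xx}s_m-\mu_{xx}s_e}2+\epsilon_{xx}\mu_{xx}\beta_e\beta_m\left[\Var_m(\operatorname{Re}g_e)-\Var_e(\operatorname{Im}g_m)-\langle\operatorname{Im}g_m\rangle_e^2\right].
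\]

If $g$ is bounded and analytic in the upper half-plane, Poisson's formula gives $\langle g\rangle_i=g(q_i)$ and $\langle g^2\rangle_i=g(q_i)^2$. Its real and imaginary parts then both have variance $\frac12[\langle|g|^2\rangle_i-|g(q_i)|^2]$.

Put $N=|q_e-q_m^*|^2$ and $\ell_i=\ell(\alpha_i)$. By residues, $\langle|q-q_e|^{-2}\rangle_m=(\beta_e+\beta_m)/(\beta_eN)$, and similarly with $e$ and $m$ exchanged. Therefore
\[
\Var_m(\operatorname{Re}g_e)=\frac{\beta_m|\ell(q_e)|^2}{2\beta_eN},\qquad
\Var_e(\operatorname{Im}g_m)=\frac{\beta_e|\ell(q_m)|^2}{2\beta_mN},\qquad
\langle\operatorname{Im}g_m\rangle_e=-\frac{\beta_m\ell_e+\beta_e\ell_m}{N}.
\]
The slope of $\ell$ cancels between the two variances, leaving
\begin{equation}
h'(0,\theta)=\frac{\epsilon_{xx}s_m-\mu_{xx}s_e}2+\epsilon_{xx}\mu_{xx}\left[\frac{\beta_m^2\ell_e^2-\beta_e^2\ell_m^2}{2N}-\frac{\beta_e\beta_m(\beta_m\ell_e+\beta_e\ell_m)^2}{N^2}\right].\label{closed}
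\end{equation}

If $x$ is a principal axis of both tensors, then $\alpha_e=\alpha_m=0$ and $\ell(0)=0$, so the square bracket vanishes. In that case $s_e=\epsilon_2\epsilon_3/(\epsilon_2\cos^2\theta+\epsilon_3\sin^2\theta)$, whose angular average is $\sqrt{\epsilon_2\epsilon_3}$. The same holds for $s_m$, and (\ref{diagonal}) follows.

\section{Estimates of the remainders\label{app:estimates}}

\emph{Differentiation.} A smooth change of coordinates near the mirror holds it fixed, and makes $\mathcal W=\operatorname{diag}(\epsilon,\mu)$ depend smoothly on $a$ instead. Let $\mathcal A(\bm E,\bm H)=(i\nabla\times\bm H,-i\nabla\times\bm E)$, with conducting boundary conditions. This operator is self-adjoint and independent of $a$. Let $\Pi$ project onto its range, and put $T=\Pi\mathcal W^{-1}\Pi$.

On that range, $T$ is bounded, positive and invertible. The operator $T\mathcal A$ has eigenvalues $\pm\omega_j$ and is similar to the self-adjoint operator $T^{1/2}\mathcal AT^{1/2}$. The min-max principle shows that $\omega_j$ is comparable with its vacuum value, which grows as $j^{1/3}$, and that $|\partial_a\omega_j|\le\text{const}\times\omega_j$. These facts give the large-$t$ bounds used in section~\ref{sec:cutoff}.

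Put $R_z=(T\mathcal A-z)^{-1}$. Then
\[
2\sum_je^{-t\omega_j^2}=-\frac1{2\pi i}\oint e^{-tz^2}(z-i)^4\,\Tr\left(R_zR_i^4\right)dz ,
\]
where the contour $\operatorname{Im}z=\pm\frac12(1+|\operatorname{Re}z|)$ encircles the real axis anticlockwise. On the contour $zR_z$ is uniformly bounded, and $R_i$ has finite Schatten 4-norm. Since $\partial_aR_z=-R_z(\partial_aT)T^{-1}(1+zR_z)$, all $a$-derivatives obey bounds of the same kind. Every derivative of $K$ in $a$ and $t$ is therefore bounded by a fixed power of $1/t$ as $t\to0$.

The remainder in the full expansion of $K$ can be made $O(t^J)$ for any $J$. We apply to it, in $a$ and then in $t$, the elementary inequality
\[
|r'|\le 2\delta^{-1}\sup|r|+\delta\sup|r''|,
\]
with the suprema taken over an interval of length $\delta$. Choosing $\delta$ to be a high power of $t$, and then $J$ larger still, shows that the expansion may be differentiated term by term. The argument is uniform in the Bloch phases. It applies equally to the rectangular tube and to parameters of the medium.

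\emph{Media that are rough away from the mirror.} Compare the given medium with a globally smooth one that agrees with it near $\Sigma$. The operator $Me^{-tM}$ is a superposition of the wave propagators $\cos(s\sqrt M)$, with weight proportional to $\partial_s^2e^{-s^2/4t}$.

Suppose that two problems coincide within a fixed distance of a set with indicator function $\chi$. Finite propagation speed then gives
\[
\|\Theta\|=O(t^\infty),\qquad \Theta=\left(M_1e^{-tM_1}-M_2e^{-tM_2}\right)\chi .
\]
The growth of the $\omega_j$ implies that the singular values $s_j$ of $\Theta$ obey $\sum s_j^{1/2}=O(t^{-2})$. Hence $|\Tr\Theta|\le\|\Theta\|^{1/2}\sum s_j^{1/2}=O(t^\infty)$.

On a thin neighbourhood of $\Sigma$, we use this to compare the rough and smooth media. On its complement, we use it to compare the problems with and without the mirror. Adding the results shows that $K'(t)$ is the same for the two media up to $O(t^\infty)$. Thus (\ref{parity}) and (\ref{result1}) continue to hold.

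\end{document}
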